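\documentclass[a4paper,11pt]{article}

\usepackage{mathrsfs}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\st}{\::\:}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gR}{\mathscr{R}^T}
\newcommand{\gL}{\mathscr{L}^T}
\newcommand{\gH}{\mathscr{H}^T}
\DeclareMathOperator{\Stab}{Stab}

\title{On hopfian subsemigroups of finite Green index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finitely generated semigroup $S$ with a hopfian subsemigroup $T$ of finite Green index is hopfian, provided that the relative Sch\"utzenberger groups of $S\setminus T$ are hopfian, or that $S$ is cancellative on one side. This extends the theorem of Maltcev and Ru\v{s}kuc on cofinite subsemigroups and the theorem of Hirshon on subgroups of finite index. The class of Sch\"utzenberger groups allowed cannot be enlarged. Finite generation cannot be omitted even for groups: we construct a non-hopfian torsion-free abelian group which has subgroups of every finite index, and whose proper subgroups of finite index are all hopfian.
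\end{abstract}

\section{Introduction and the statement of main results}
\label{sec_intro}

A semigroup or group is \emph{hopfian} if all its surjective endomorphisms are injective. Finite semigroups have this property, and we are concerned with whether it passes from a subsemigroup $T$ to a semigroup $S$ in which $T$ has finite index.

Hirshon \cite[Corollary 2]{Hirshon} showed that it does when $S$ is a finitely generated group and $T$ is a subgroup. The converse is false by an example of Baumslag and Solitar \cite{BS}. Maltcev and Ru\v{s}kuc \cite{MR} obtained the counterpart of Hirshon's theorem in which $S$ is a finitely generated semigroup and $S\setminus T$ is finite, and showed that finite generation is needed there. Whether it is needed for groups is recorded as an open question in \cite{MR} and in \cite{CM}.

The two notions of finite index have a common generalisation, due to Gray and Ru\v{s}kuc \cite{GR}. Adjoin an identity $1$ to $S$, put $T^1=T\cup\{1\}$, and define the \emph{relative Green's relations} on $S$ by
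\[
x\mathrel{\gR}y \iff xT^1=yT^1,\qquad x\mathrel{\gL}y\iff T^1x=T^1y,\qquad \gH=\gR\cap\gL .
\]
The \emph{Green index} of $T$ in $S$ exceeds by one the number of $\gH$-classes in $S\setminus T$. It is finite for cofinite subsemigroups and for subgroups of finite index. Every $\gH$-class $H$ carries a regular permutation group $\Gamma(H)$, its \emph{relative Sch\"utzenberger group}, whose definition is recalled in Section \ref{sec_endo}.

Maltcev and Ru\v{s}kuc asked in \cite[Section 6]{MR} if their theorem holds for finite Green index. Cain and Maltcev \cite[Section 3]{CM} gave a counterexample, in which $S\setminus T$ is a single $\gH$-class with a non-hopfian Sch\"utzenberger group. This leaves the problem of whether such groups are the only obstruction (compare the closing questions of \cite{CM}). We show that they are, and we answer the original question positively in two further cases.

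\begin{mainthm}
Let $S$ be a semigroup which is finitely generated or, more generally, has only finitely many congruences of each finite index. Let $T$ be a hopfian subsemigroup of finite Green index in $S$. Then $S$ is hopfian under any one of the following conditions:
\begin{enumerate}[label=\textup{(\roman*)},topsep=2mm,itemsep=0mm]
\item\label{m1} $\Gamma(H)$ is hopfian for every $\gH$-class $H\subseteq S\setminus T$;
\item\label{m2} $S$ is left cancellative or right cancellative;
\item\label{m3} every automorphism of $T$ has finite order.
\end{enumerate}
\end{mainthm}

If $S\setminus T$ is finite then so are the groups $\Gamma(H)$, and hence \ref{m1} contains the Main Theorem of \cite{MR}. Part \ref{m2} contains Hirshon's theorem. The following results mark the limits of the Main Theorem.

\begin{itemize}[topsep=2mm,itemsep=1mm]
\item
\emph{Hirshon's theorem is false without finite generation.} There is a countable, torsion-free, non-hopfian abelian group which has subgroups of every finite index, and whose proper subgroups of finite index are all hopfian (Theorem \ref{thm_abelian}). This settles the question about groups mentioned above.
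\item
\emph{No further groups can be admitted in \ref{m1}.} Every finitely generated non-hopfian group occurs as the Sch\"utzenberger group of a finitely generated counterexample of Green index $2$ (Proposition \ref{prop_sharp}).
\item
The finitely generated groups $T$ for which \emph{all} semigroup extensions of finite Green index are hopfian can be described exactly (Theorem \ref{thm_groups}).
\item
In \ref{m1} and \ref{m3} it is not enough that $S\setminus T$ has finitely many $\gR$-classes (Example \ref{ex_onesided}).
\end{itemize}

The abelian group is constructed in Section \ref{sec_introex}. In Section \ref{sec_endo} we describe how surjective endomorphisms act on the relative $\gH$-classes, and from this we deduce the Main Theorem in Section \ref{sec_proof}. The remaining three results are proved in Section \ref{sec_concludeex}, and Section \ref{sec_remarks} contains some remarks. Mappings are written on the right and composed from left to right.

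\section{An introductory example}
\label{sec_introex}

In this section we construct a group which is the only non-hopfian member of its commensurability class inside a rational vector space. Two subgroups are \emph{commensurable} if their intersection has finite index in both.

Controlling hopficity of an abelian group through its endomorphism ring is an idea of Corner \cite{Corner}. We prescribe the ring by two standard devices: a linear map is encoded by four subspaces, as in \cite{Brenner}, and these subspaces are marked by divisibility by different primes, as in the constructions of rigid groups in \cite{Fuchs}.

Let $V$ be a vector space over $\Q$ with basis $e_0,e_1,\dots$, and let $M$ be the subgroup generated by this basis. Set
\[
e_0x=0,\qquad e_{i+1}x=e_i\quad (i\geq 0).
\]
Each vector is annihilated by a power of $x$, so $V$ becomes a module over the power series ring $\Q[[x]]$. It is faithful, since the coefficient of $x^i$ in a series $f$ is the $e_0$-coordinate of $e_if$. Inside the module $W=V\oplus V$ consider
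\begin{align*}
M_2&=\{(m,0)\st m\in M\}, & M_3&=\{(0,m)\st m\in M\},\\
M_5&=\{(m,m)\st m\in M\}, & M_7&=\{(m,mx)\st m\in M\}.
\end{align*}
Each of these is a $\Z[[x]]$-module isomorphic to $M$. Put $P=\{2,3,5,7\}$ and
\[
G=\sum_{p\in P}\Z[1/p]\,M_p .
\]
This is a countable $\Z[[x]]$-submodule of $W$ containing $M\oplus M$.

For each prime $q$ define a $\Q[[x]]$-homomorphism $\lambda_q:W\to V$ by
\[
(u,v)\lambda_3=u,\qquad (u,v)\lambda_5=v-u,\qquad (u,v)\lambda_7=v-ux,
\]
and $(u,v)\lambda_q=v$ for all other $q$, including $q=2$. For $p\in P$ the kernel of $\lambda_p$ is $\Q M_p$. Write $\Z_{(q)}$ for the ring of rationals with denominator prime to $q$. Then
\begin{equation}
\label{eq_lambda}
M\subseteq G\lambda_q\subseteq \Z_{(q)}M\quad\text{for every prime } q.
\end{equation}
Indeed, $\lambda_q$ maps $M\oplus M$ onto $M$, while $\Z[1/p]M_p$ lies in $\Z_{(q)}(M\oplus M)$ if $p\neq q$, and in the kernel of $\lambda_q$ if $p=q$.

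\begin{lemma}
\label{lem_end}
Every endomorphism of the group $G$ is multiplication by an element of $\Z[[x]]$.
\end{lemma}

\begin{proof}
An endomorphism $f$ of $G$ extends uniquely to a linear map of $W$. Let $p\in P$ and $w\in M_p$. For every $k$ we have $w\in p^kG$, and so $wf\in p^kG$. By \eqref{eq_lambda},
\[
wf\lambda_p\in\bigcap_{k\geq 1}p^k\Z_{(p)}M=0 .
\]
Hence $f$ leaves each $\Q M_p$ invariant. For $p=2,3,5$ this says that $(u,v)f=(ug,vg)$ for a linear map $g$ of $V$, and for $p=7$ it says that $g$ commutes with $x$.

Let $a_i$ be the $e_0$-coordinate of $e_ig$. The $e_j$-coordinate of $e_ig$ equals the $e_0$-coordinate of $e_igx^j=e_ix^jg$, which is $a_{i-j}$ for $j\leq i$ and $0$ for $j>i$. Thus $g$, and with it $f$, is multiplication by $\sum a_ix^i$. Finally, for every prime $q$,
\[
Mg\subseteq G\lambda_qg=Gf\lambda_q\subseteq\Z_{(q)}M ,
\]
so each $a_i$ lies in $\bigcap_q\Z_{(q)}=\Z$.
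\end{proof}

\begin{thm}
\label{thm_abelian}
The group $G$ is not hopfian, and it has subgroups of every finite index. Every subgroup $K\neq G$ of $W$ which is commensurable with $G$ is hopfian.
\end{thm}

\begin{proof}
From $Mx=M$ we get $Gx=G$. Since $(e_0,0)x=0$, the group $G$ is not hopfian.

By \eqref{eq_lambda}, taking the $e_0$-coordinate of $w\lambda_q$ modulo $q^k$ defines a homomorphism from $G$ onto $\Z/q^k\Z$. Intersecting the kernels of such homomorphisms for distinct primes yields a subgroup of any prescribed finite index.

Now let $f$ be a surjective endomorphism of $K$. Choose $n\geq 1$ with $nG\subseteq K$ and $nK\subseteq G$. As $K$ spans $W$, we may regard $f$ as a linear map of $W$. For all $k\geq1$ we have $(nK)f^k=nK$ and $n^2G\subseteq nK\subseteq G$, whence
\begin{equation}
\label{eq_bounds}
n^2Gf^k\subseteq G\qquad\text{and}\qquad n^2G\subseteq Gf^k .
\end{equation}

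\begin{claim}
\label{cl_primitive}
The map $f$ is multiplication by an element of $\Z[[x]]$ which is non-zero modulo every prime.
\end{claim}

\begin{proof}
By \eqref{eq_bounds} and Lemma \ref{lem_end} we have $n^2f^k\in\Z[[x]]$ for all $k\geq 1$. In particular, $f$ is a non-zero power series with bounded denominators. Given a prime $q$, write $f=q^dh$, where $d\in\Z$ and $h\in\Z_{(q)}[[x]]$ is non-zero modulo $q$. Since $\mathbb{F}_q[[x]]$ is a domain, $h^k$ is non-zero modulo $q$ as well. Hence $n^2q^{kd}\in\Z_{(q)}$ for all $k$, which forces $d\geq 0$. As $q$ was arbitrary, $f\in\Z[[x]]$.

If $f\in q\Z[[x]]$, then \eqref{eq_bounds} gives $n^2G\subseteq q^kG$ for all $k$. By \eqref{eq_lambda} this implies $n^2M\subseteq q^k\Z_{(q)}M$ for all $k$, which is impossible.
\end{proof}

\begin{claim}
\label{cl_onto}
We have $Gf=G$.
\end{claim}

\begin{proof}
Claim \ref{cl_primitive} gives $Gf\subseteq G$. It also shows that, modulo any prime $q$, the series $f$ is a power of $x$ times a unit of $\mathbb{F}_q[[x]]$. So $f$ acts surjectively on $M/qM$, that is, $M=Mf+qM$. The same equality holds for each $M_p$, hence for each $\Z[1/p]M_p$, and hence for $G$. Thus $G/Gf$ is a divisible group. By \eqref{eq_bounds} it is annihilated by $n^2$, so it is trivial.
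\end{proof}

Since $Gf=G$ and $Kf=K$, the map $f$ induces surjective endomorphisms, and therefore automorphisms, of the finite groups $(G+K)/G$ and $(G+K)/K$. At least one of these groups is non-trivial, because $K\neq G$. A vector $w$ representing a non-zero element of it satisfies $wf^k\neq 0$ for all $k$. But $w$ is annihilated by a power of $x$, so $f$ has a non-zero constant term. Hence $f$ is a unit of $\Q[[x]]$, and it acts injectively on $W$. This proves that $K$ is hopfian.
\end{proof}

By \eqref{eq_lambda} with $q=2$ we have $(0,\frac12e_0)\notin G$. So $G$ not only contains a hopfian subgroup of index $2$, but also has index $2$ in the hopfian group $G+\Z(0,\frac12e_0)$.

\section{Green index and endomorphisms}
\label{sec_endo}

Let $T$ be a subsemigroup of $S$. It is immediate from the definitions that $\gR$ is a left congruence, that $\gL$ is a right congruence, and that each class of either relation lies within $T$ or within $S\setminus T$.

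For an $\gH$-class $H$ let $\Stab(H)=\{t\in T^1\st Ht=H\}$. The transformations of $H$ given by right multiplication by elements of $\Stab(H)$ form a group, and this is $\Gamma(H)$. We need two standard facts, valid for every $h\in H$; see \cite{GR} or \cite[Proposition 2.2]{CGR}.
\begin{enumerate}[label=\textup{(S\arabic*)},topsep=2mm,itemsep=0mm]
\item\label{s1} $\Stab(H)=\{t\in T^1\st ht\in H\}$.
\item\label{s2} The mapping $\Gamma(H)\to H$, $g\mapsto h\cdot g$, is a bijection.
\end{enumerate}
Endomorphisms of $S$ are extended to $S^1=S\cup\{1\}$ by letting them fix $1$.

The Main Theorem rests on the following result, in which $T$ need not be hopfian.

\begin{thm}
\label{thm_power}
Let $S$ be a semigroup with only finitely many congruences of each finite index, for instance a finitely generated one, and let $T$ be a subsemigroup of finite Green index. Every surjective endomorphism $\phi$ of $S$ has a power $\psi=\phi^n$, $n\geq 1$, such that $T\psi=T$, and $H\psi=H$ for every $\gH$-class $H\subseteq S\setminus T$.
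\end{thm}

We prepare for the proof with two lemmas. The first says that $T$ has finite syntactic index in the sense of Ru\v{s}kuc and Thomas. This is known (see \cite[Corollary 4.4]{RT} for the cofinite case, and \cite{GR}), and we include a proof for the reader's convenience.

\begin{lemma}
\label{lem_rec}
If $T$ has finite Green index in $S$, then there is a homomorphism $\eta$ from $S$ to a finite semigroup such that $T=T\eta\eta^{-1}$.
\end{lemma}

\begin{proof}
For $x\in S^1$ let $Q(x)=\{u\in S^1\st xu\in T\}$. Since $\gR$ is a left congruence, $Q(x)\cap(S\setminus T)$ is a union of $\gR$-classes. If $x\in T$ then $Q(x)\cap T^1=T^1$. If $x\in S\setminus T$ then $Q(x)\cap T^1$ depends only on the $\gL$-class of $x$, since $\gL$ is a right congruence. There are only finitely many $\gR$- and $\gL$-classes in $S\setminus T$, so the set $\Omega=\{Q(x)\st x\in S^1\}$ is finite.

We have $Q(xs)=\{u\in S^1\st su\in Q(x)\}$, so the rule $Q(x)\cdot s=Q(xs)$ defines an action of $S$ on $\Omega$. Let $\eta$ be the corresponding homomorphism into the semigroup of all transformations of $\Omega$. An element $s$ lies in $T$ if and only if $1\in Q(1)\cdot s$, and this depends only on $s\eta$.
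\end{proof}

The second lemma is the familiar counting argument for Mal'cev's theorem \cite{Malcev} that finitely generated residually finite groups are hopfian.

\begin{lemma}
\label{lem_count}
Let $S$ and $\phi$ be as in Theorem \ref{thm_power}, and let $\eta$ be a homomorphism from $S$ to a finite semigroup $E$. Then $\phi^m\eta=\eta$ for some $m\geq 1$.
\end{lemma}

\begin{proof}
A semigroup has finitely many congruences of each finite index if and only if it has finitely many homomorphisms to each finite semigroup. (The latter is clearly true of a finitely generated semigroup.) Hence the homomorphisms $\phi^k\eta:S\to E$ are not all distinct, say $\phi^k\phi^m\eta=\phi^k\eta$ with $m\geq 1$. Since $\phi^k$ is onto, $\phi^m\eta=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_power}]
Take $\eta$ from Lemma \ref{lem_rec} and $m$ from Lemma \ref{lem_count}, and let $\pi=\phi^m$. For every $s\in S$ we have $s\pi\eta=s\eta$, so $s\pi\in T$ if and only if $s\in T$. As $\pi$ is onto, it follows that
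\[
T\pi=T,\qquad (S\setminus T)\pi=S\setminus T .
\]
By the first equality, $\pi$ sends $\gH$-related elements to $\gH$-related elements. By the second, it induces a surjective transformation of the finite set of $\gH$-classes in $S\setminus T$. This transformation is a permutation, so some positive power $\psi$ of $\pi$ induces the identity.

Now $T$ and the $\gH$-classes in $S\setminus T$ form a partition of $S$, and $\psi$ maps each block into itself. Being surjective, it maps each block onto itself.
\end{proof}

The behaviour of $\psi$ on a single class is governed by the Sch\"utzenberger group.

\begin{lemma}
\label{lem_theta}
Let $H$ be an $\gH$-class, and let $\psi$ be an endomorphism of $S$ with $T\psi\subseteq T$ and $H\psi=H$. For $t\in\Stab(H)$ let $\overline{t}$ denote the corresponding element of $\Gamma(H)$. Then $\theta:\overline{t}\mapsto\overline{t\psi}$ is a well defined surjective endomorphism of $\Gamma(H)$, and it is injective if and only if $\psi$ is injective on $H$.
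\end{lemma}

\begin{proof}
Fix $h\in H$. By \ref{s2}, applied to $h\psi$, there is a unique mapping $\theta:\Gamma(H)\to\Gamma(H)$ satisfying
\[
(h\cdot g)\psi=(h\psi)\cdot(g\theta)\qquad (g\in\Gamma(H)).
\]
It is obtained by composing the restriction of $\psi$ to $H$ with two bijections. So it is surjective, and it is injective precisely when that restriction is.

For $t\in\Stab(H)$ we have $(h\psi)(t\psi)=(ht)\psi\in H$. Hence $t\psi\in\Stab(H)$ by \ref{s1}, and $\overline{t}\theta=\overline{t\psi}$. This formula shows that $\theta$ is a homomorphism.
\end{proof}

\section{The proof of the Main Theorem}
\label{sec_proof}

Let $\phi$ be a surjective endomorphism of $S$, and let $\psi$ be the power of $\phi$ supplied by Theorem \ref{thm_power}. It suffices to show that $\psi$ is injective. Since $T\psi=T$ and $T$ is hopfian, $\psi$ restricts to an automorphism of $T$. Since $\psi$ also maps every $\gH$-class $H\subseteq S\setminus T$ onto itself, it remains to prove that it is injective on each such $H$. Let $\theta$ be the surjective endomorphism of $\Gamma(H)$ from Lemma \ref{lem_theta}.

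\medskip

\ref{m1} The group $\Gamma(H)$ is hopfian, so $\theta$ is injective. By Lemma \ref{lem_theta}, $\psi$ is injective on $H$.

\medskip

\ref{m2} By symmetry we may assume that $S$ is left cancellative. Suppose that $x,y\in H$ are distinct and $x\psi=y\psi$. There are $t,u\in T$ with $y=xt$ and $x=yu=xtu$. Then
\[
(x\psi)(t\psi)=y\psi=x\psi=(x\psi)\bigl((tu)\psi\bigr).
\]
Cancelling gives $t\psi=(tu)\psi$, and so $t=tu$, as $\psi$ is injective on $T$. Hence $y=xt=xtu=x$, a contradiction.

\medskip

\ref{m3} Some positive power $\psi^k$ fixes $T$ pointwise. Then $\theta^k$ is the identity, so $\theta$ is injective and Lemma \ref{lem_theta} applies again. \qed

\section{Concluding examples}
\label{sec_concludeex}

When $S$ is finitely generated and $T$ has finite Green index, the groups $\Gamma(H)$ with $H\subseteq S\setminus T$ are finitely generated \cite[Section 5]{CGR}. We first show that, among finitely generated groups, the hopfian ones are exactly those that can be admitted in \ref{m1}. The semigroup below is that of Cain and Maltcev \cite[Section 3]{CM}, who worked with one particular group. The standard device of enlarging a generating tuple by trivial entries makes it available for every group.

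\begin{prop}
\label{prop_sharp}
For every finitely generated non-hopfian group $A$ there is a finitely generated non-hopfian semigroup $S$ with a hopfian subsemigroup $T$ such that $S\setminus T$ is a single $\gH$-class and $\Gamma(S\setminus T)\cong A$.
\end{prop}

\begin{proof}
Let $a_1,\dots,a_d$ generate $A$, and let $\theta$ be a surjective, non-injective endomorphism of $A$. Let $T$ be the free group with basis $x_1,\dots,x_d,y_1,\dots,y_d$. It is hopfian, being finitely generated and residually finite. Define $\eta:T\to A$ by $x_i\eta=a_i$ and $y_i\eta=1$.

We lift $\theta$ to an automorphism of $T$. Choose group words $u_i$ and $v_i$ with
\[
a_i\theta=u_i(a_1,\dots,a_d),\qquad a_i=v_i(a_1\theta,\dots,a_d\theta),
\]
and put
\[
x_i'=y_i\,u_i(x_1,\dots,x_d),\qquad y_i'=x_i\,v_i(x_1',\dots,x_d')^{-1}.
\]
The $x_i$ and $x_i'$ together form a basis of $T$, and hence so do the $x_i'$ and $y_i'$. Thus $x_i\mapsto x_i'$, $y_i\mapsto y_i'$ defines an automorphism $\alpha$. From $x_i'\eta=a_i\theta$ and $y_i'\eta=1$ we obtain $\alpha\eta=\eta\theta$.

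Let $S$ be the disjoint union of the groups $T$ and $A$, with $ta=(t\eta)a$ and $at=a(t\eta)$ for $t\in T$, $a\in A$. This is a finitely generated Clifford semigroup. Since $\eta$ is onto, $A$ is a single $\gH$-class and $\Gamma(A)$ is the group of right translations of $A$. Since $\alpha\eta=\eta\theta$, the mapping $\alpha\cup\theta$ is an endomorphism of $S$. It is surjective but not injective.
\end{proof}

One may instead fix $T$ and ask whether all its extensions of finite Green index are hopfian. For groups there is a complete answer.

\begin{thm}
\label{thm_groups}
The following are equivalent for a finitely generated group $T$:
\begin{enumerate}[label=\textup{(\alph*)},topsep=2mm,itemsep=0mm]
\item\label{ga} every semigroup in which $T$ is a subsemigroup of finite Green index is hopfian;
\item\label{gb} $T$ is hopfian, and no automorphism of $T$ maps a subgroup with finitely many conjugates onto a proper subgroup of itself.
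\end{enumerate}
\end{thm}

\begin{proof}
\ref{gb}$\Rightarrow$\ref{ga}
Let $T$ have finite Green index in $S$. Then $S$ is generated by $T$ and one element from each $\gH$-class in $S\setminus T$, so it is finitely generated. Let $\psi$ and $H$ be as in Section \ref{sec_proof}, and let $\alpha$ be the automorphism of $T$ induced by $\psi$. We must show that $\psi$ is injective on $H$. Suppose that $x,y\in H$ are distinct and $x\psi=y\psi$, and write $y=xt$, $x=yu$ with $t,u\in T$.

From $x=yu$ we see that the identity of $T$ fixes $x$ on the right. So the group $T$ acts transitively on $xT$, which is the $\gR$-class of $x$. Let $N$ be the stabiliser of $x$; its conjugates are the stabilisers of the elements of $xT$. Elements related by $\gL$ have equal stabilisers, and $xT\subseteq S\setminus T$ meets only finitely many $\gL$-classes. Hence $N$ has finitely many conjugates.

Since $x\psi\in H$, the stabiliser of $x\psi$ is $N$ too. It follows that $N\alpha\subseteq N$, and so $N\alpha=N$ by \ref{gb}. Now $(x\psi)(t\alpha)=y\psi=x\psi$ gives $t\alpha\in N=N\alpha$. Thus $t\in N$ and $y=x$, a contradiction.

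\medskip

\ref{ga}$\Rightarrow$\ref{gb}
Taking $S=T$ shows that $T$ is hopfian. Suppose that $N\alpha\subsetneq N$, where $\alpha$ is an automorphism of $T$ and the normaliser $U$ of $N$ has finite index. By Theorem \ref{thm_power}, applied to $U\leq T$, we may replace $\alpha$ by a positive power and assume that $U\alpha=U$.

Let $D$ be the collection of subsets $sNt$ of $T$, where $s,t\in T$. Multiplication of subsets gives commuting left and right actions of $T$ on $D$. These make the disjoint union $S=T\cup D\cup\{0\}$ a semigroup, in which $0$ is a zero and any two elements of $D$ have product $0$. The $\gR$-class of $sNt$ is determined by $sU$, and its $\gL$-class by $Ut$. Hence $T$ has finite Green index in $S$.

We have $sNt=s'Nt'$ if and only if $s^{-1}s'\in U$ and $s^{-1}s't't^{-1}\in N$. Both conditions are preserved by $\alpha$, so
\[
t\mapsto t\alpha,\qquad sNt\mapsto (s\alpha)N(t\alpha),\qquad 0\mapsto 0
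\]
is a well defined surjective endomorphism of $S$. If $t\in N\alpha^{-1}\setminus N$, then the distinct elements $N$ and $Nt$ of $D$ have the same image. This contradicts \ref{ga}.
\end{proof}

Our last example shows that finiteness is needed on both sides. It uses the construction of a semigroup from an action given in \cite[Section 5]{MR}.

\begin{example}
\label{ex_onesided}
Let $X$ be the set of all cosets $r+2^k\Z$ with $r\in\Z[1/2]$ and $k\in\Z$. Let $T$ be the free semigroup of rank $4$, whose generators act on $X$ through the maps $r\mapsto r+1$, $r\mapsto r-1$, $r\mapsto 2r$ and $r\mapsto r/2$. Their composites include all maps $r\mapsto 2^jr+b$ with $j\in\Z$ and $b\in\Z[1/2]$, so the action is transitive. The mapping
\[
\pi:X\to X,\qquad r+2^k\Z\mapsto r+2^{k-1}\Z,
\]
commutes with the action, is onto, and identifies $\Z$ with $\frac12+\Z$.

Extend the multiplication of $T$ to $S=T\cup X$ by $tx=x$, $xt=x\cdot t$ and $xy=y$, for $t\in T$ and $x,y\in X$. Then $S$ is a semigroup with five generators. The identity of $T$ together with $\pi$ is a surjective, non-injective endomorphism, so $S$ is not hopfian.

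On the other hand, $T$ is hopfian with a finite automorphism group, and $X$ is a single $\gR$-class. The $\gL$-classes in $X$ are singletons, so all the Sch\"utzenberger groups of $S\setminus T$ are trivial. Moreover, $T$ and $X$ are the two classes of a congruence. Thus in \ref{m1} and \ref{m3} finite Green index can be weakened neither to its one-sided version nor to finite syntactic index.
\end{example}

\section{Concluding remarks}
\label{sec_remarks}

The key step in \cite{MR} is Theorem 3.1 of that paper, by which an endomorphism of a finitely generated semigroup $S$ cannot map a proper cofinite subsemigroup $T$ onto $S$. This too extends to finite Green index. Indeed, $T\phi=S$ implies that $\phi$ is onto and that $T\phi^n=S$ for all $n\geq 1$, so $T=S$ by Theorem \ref{thm_power}.

None of the conditions \ref{m1}--\ref{m3} is claimed to be necessary for an individual semigroup $S$ to be hopfian. Condition \ref{m1} is optimal as a restriction on the isomorphism types of the groups $\Gamma(H)$, and Theorem \ref{thm_groups} gives the optimal restriction on $T$ when $T$ is a finitely generated group. We leave open the problem of \textit{finding a comparable description of the finitely generated semigroups all of whose extensions of finite Green index are hopfian}. By \ref{m3} these include the free semigroups and the free commutative semigroups of finite rank.

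\end{document}
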